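\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\mis}{{\rm mis}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Maximal Independent Sets of Given Size in Clique-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n$-vertex graph has at most $(n/k)^k$ maximal independent sets of size $k$. He, Nie and Spiro conjectured that forbidding $K_t$ lowers the exponent of $n$ by $k/(t-1)$. We disprove this for every $t\ge 3$, and show that the true loss lies between two fractional powers of $k$. For triangle-free graphs it is $\Omega(\sqrt k/\log k)$ and $O(k^{3/4})$.
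\end{abstract}

\maketitle

\section{Introduction}

A graph on $n$ vertices has at most $3^{n/3}$ maximal independent sets (Moon and Moser \cite{MM}), and at most $2^{n/2}$ if it is triangle-free (Hujter and Tuza \cite{HT}). Kahn and Park \cite{KP} showed that both bounds are stable. In particular, triangle-free graphs do no better than bipartite ones, and they come close to the bound only if they contain a nearly spanning induced matching.

This paper asks what remains of this picture when the size of the sets is prescribed. Let $\mis_k(G)$ count the maximal independent sets of $G$ with exactly $k$ vertices. The analogue of the Moon--Moser theorem is known.

\begin{thm}[Nielsen \cite{Nie}]\label{thm:nielsen}
Every $n$-vertex graph $G$ satisfies
\[\mis_k(G)\le (n/k)^k,\]
and $k$ disjoint cliques of size $n/k$ give equality.
\end{thm}

The analogue of the Hujter--Tuza problem is to find $m_t(n,k)$, the maximum of $\mis_k(G)$ over $K_t$-free graphs on $n$ vertices.

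\begin{thm}[He--Nie--Spiro \cite{HNS}]\label{thm:hns}
For fixed $t\ge3$ and $k\ge 2(t-1)$,
\[m_t(n,k)\ge n^{k-k/(t-1)-o(1)}.\]
\end{thm}

This exponent is optimal for $(t-1)$-partite graphs, since a maximal independent set is determined by its part outside any one color class. He, Nie and Spiro conjectured that it is optimal for all $K_t$-free graphs. For $t=3$ the predicted exponent is $k/2$, and they proved $m_3(n,k)=O(n^{k/2})$ for $k\le4$. For general $k$ their results give $m_t(n,k)=O(n^{k-1})$ and $m_3(n,k)=O(n^{k-2})$. We know of no earlier upper bound in which the saving in the exponent grows with $k$.

We show that the conjecture fails for every $t$, and that the saving is sublinear in $k$.

\begin{thm}\label{thm:lower}
For each $t\ge 3$ there are $C_t$ and $b_t$ such that for every fixed $k$,
\[m_t(n,k)=\Omega\big(n^{k-C_tk^{b_t}}\big).\]
Here $b_3=3/4$, $b_t\le 2/3$ for $t\ge4$, and $b_t=O(\log\log t/\log t)$ as $t\to\infty$. Moreover, $m_3(n,k)\ge n^{(k+1)/2-o(1)}$ for every fixed $k\ge13$.
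\end{thm}

In the other direction, the saving is always at least a power of $k$. Most of the paper is devoted to proving this.

\begin{thm}\label{thm:upper}
For each $t\ge3$ there is a $c_t>0$ such that for every fixed $k\ge2$,
\[m_t(n,k)=O\big(n^{k-c_tk^{a_t}/\log k}\big),\qquad\text{where } a_t=\frac{1}{1+\binom{t-1}{2}}.\]
\end{thm}

Thus, for absolute constants $c,C>0$, any $k\ge 2$ and large $n$,
\[n^{k-Ck^{3/4}}\le m_3(n,k)\le n^{k-c\sqrt k/\log k}.\]

The construction also works when $k$ grows with $n$, even linearly, and it can avoid all short odd cycles.

\begin{thm}\label{thm:all}
For any $\eta>0$ and $g$ there is a $C$ such that, whenever $k\ge C$ and $n/k\ge C$, some $n$-vertex graph $G$ with no odd cycle of length at most $g$ has
\[\log\mis_k(G)\ge(1-\eta)\,k\log(n/k).\]
\end{thm}

So on the logarithmic scale used in \cite{KP}, Theorem \ref{thm:nielsen} has no stability version that is uniform in $n/k$: graphs without a single triangle come within a factor $1-o(1)$ of the maximum. For comparison, bipartite graphs have $\mis_k(G)\le2(2en/k)^{k/2}$.

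Finally, our results give a dichotomy for an arbitrary forbidden subgraph $F$. Let $m_F(n,k)$ be the maximum of $\mis_k(G)$ over $F$-free graphs on $n$ vertices.

\begin{cor}\label{cor:F}
If $F$ is bipartite then $m_F(n,k)=O(1)$ for every fixed $k$. Otherwise there are $0<a<b<1$, depending only on $F$, such that for all large $k$ and all $n\ge n_0(k)$,
\[n^{k-k^b}\le m_F(n,k)\le n^{k-k^a}.\]
\end{cor}

Section \ref{sec:prelim} collects some known low-rank matrices and two elementary lemmas. Theorems \ref{thm:lower} and \ref{thm:all} are proved in Section \ref{sec:lower}. Theorem \ref{thm:upper} and Corollary \ref{cor:F} are proved in Section \ref{sec:upper}. We do not determine the exact power of $k$; the remaining gap is discussed in Section \ref{sec:tight}.

The construction turns linear equations into conditions on pairs by means of Behrend's sphere trick \cite{Beh}. Ruzsa and Szemer\'edi \cite{RS} and Gowers and Janzer \cite{GJ} made related uses of spheres, and Theorem \ref{thm:hns} is built from the graphs of \cite{GJ}. Our equations form a \emph{storage code} on a clique-free graph. It is known that such codes can have rate above $1/2$ on triangle-free graphs \cite{CDR,BZ}; what we add is their realization by maximal independent sets. The upper bound begins with the usual branching argument for the Moon--Moser theorem, run inside a family that is ``spread'' in the sense of \cite{GLMWZ,ALWZ}.

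\medskip\noindent
\textit{Notation.} Adjacency is written $u\sim v$, and logarithms are natural. For a tuple $x$ and a set or sequence $L$ of indices, $x_L=(x_j:j\in L)$. For a family $\cC$ of tuples, $\cC[j]=\{x_j:x\in\cC\}$. Sequences of indices always have distinct terms, and juxtaposition denotes concatenation.

\section{Preliminaries}\label{sec:prelim}

Let $H$ be a graph on $[k]$. A rational $k\times k$ matrix $M$ \emph{fits} $H$ if its diagonal entries are nonzero and $M_{ij}=0$ for all distinct nonadjacent $i,j$. Let $\rho(H)$ be the least rank of such a matrix (the \emph{minrank} of $H$ over $\mathbb Q$).

\begin{prop}\label{prop:rank}
There are $k$-vertex graphs $H$ of each of the following kinds:
\begin{enumerate}
\item[(a)] triangle-free with $\rho(H)=O(k^{3/4})$, and $K_4$-free with $\rho(H)=O(k^{2/3})$;
\item[(b)] with no odd cycle of length at most $g$ and $\rho(H)=O(k^{1-\delta})$, where $\delta=\delta(g)>0$;
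\item[(c)] $K_t$-free with $\rho(H)\le \lceil k^{C\log\log t/\log t}\rceil$, for large $t$ and an absolute constant $C$;
\item[(d)] triangle-free with $\rho(H)\le(k-1)/2$, for $k\ge13$.
\end{enumerate}
\end{prop}

Part (a) is the construction of Codenotti, Pudl\'ak and Resta \cite{CPR}, (b) is due to Haviv \cite{Hav}, and (c) is due to Alon and Szegedy \cite{AS}. We include the short arguments, since we need rational entries.

\begin{proof}
(a) Let $\Gamma$ be a bipartite graph with $k$ edges. For edges $e=(p,l)$ and $e'=(p',l')$, with $p,p'$ on the same side, put
\[M_{ee'}=\mathbf 1_{\{p\sim l'\}}-\mathbf 1_{\{p=p'\}}-\mathbf 1_{\{l=l'\}}.\]
This matrix has rank at most $3|V(\Gamma)|$ and diagonal entries $-1$. An off-diagonal entry is nonzero only if $e,e'$ are disjoint and $p\sim l'$, in which case we write $e\to e'$. Let $H$ be the underlying graph of this digraph. A transitive triangle gives a $C_4$ in $\Gamma$, and a cyclic triangle gives a $C_6$. So $H$ is triangle-free if $\Gamma$ has girth at least $8$. It is $K_4$-free if $\Gamma$ has girth at least $6$, since every tournament on four vertices has a transitive triangle. Subgraphs of the incidence graphs of generalized quadrangles and projective planes provide such $\Gamma$ with $O(k^{3/4})$ and $O(k^{2/3})$ vertices respectively.

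(b) Choose $h$ with $2^{h-2}<k\le2^{h-1}$. Take any $k$ vectors of even weight in $\{0,1\}^h$, and join two if their Hamming distance exceeds $(1-1/g)h$. In an odd cycle every coordinate is unchanged along some edge, so the cycle has more than $g$ edges. With $s=\lfloor(1-1/g)h/2\rfloor$, the matrix $M_{xy}=\prod_{a=1}^s({\rm dist}(x,y)-2a)$ fits this graph. Its rows are polynomials of degree at most $s$ in $y$, so its rank is at most $\sum_{a\le s}\binom ha\le2^{(1-\delta)h}$.

(c) Alon and Szegedy construct $h^{\Omega(\log t/\log\log t)}$ nonzero vectors in $\mathbb R^h$ such that any $t$ of them include an orthogonal pair. Their vectors are tensor products of $\pm1$ vectors, so are integral. Take the Gram matrix of $k$ of them.

(d) The Clebsch graph is triangle-free and has $16$ vertices, and its adjacency matrix has eigenvalue $1$ with multiplicity $10$. So its induced subgraphs on $13$ and $14$ vertices have $\rho\le6$. Adding a disjoint edge increases $k$ by $2$ and $\rho$ by at most $1$.
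\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that for each $x$ in a finite set $\cA$ we are given $Z(x)\sub Z$ with $|Z(x)|\ge\beta|Z|>0$. Then there are $z(x)\in Z(x)$ taking at most $1+\beta^{-1}\log|\cA|$ distinct values.
\end{lemma}

\begin{proof}
Sample $s>\beta^{-1}\log|\cA|$ elements of $Z$ uniformly and independently. The expected number of sets $Z(x)$ that are missed is at most $|\cA|e^{-\beta s}<1$.
\end{proof}

We define \emph{$p$-trees} recursively. The $p$-tree of depth $0$ consists of the empty sequence. A $p$-tree of depth $r\ge1$ is a set of sequences $\{jL: j\in P,\ L\in\cT^j\}$, where $|P|=p$ and each $\cT^j$ is a $p$-tree of depth $r-1$ that does not use $j$. It has $p^r$ members. A tree is \emph{in} a set $D$ if all terms of its members lie in $D$.

\begin{lemma}\label{lem:tree}
If the members of a $2p$-tree are colored with two colors, then one color class contains a $p$-tree of the same depth.
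\end{lemma}

\begin{proof}
By induction each of the $2p$ trees $\cT^j$ contains a monochromatic $p$-tree, and $p$ of these have the same color.
\end{proof}

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:all}}\label{sec:lower}

Both theorems come from the following lemma.

\begin{lemma}\label{lem:transfer}
Let $H$ be a fixed graph on $[k]$ with $\rho(H)<k$. For every large $n$ there is an $n$-vertex graph $G$, with a homomorphism to $H$, such that
\[\mis_k(G)\ge n^{k-\rho(H)}e^{-O(\sqrt{\log n})}.\]
\end{lemma}

\begin{proof}
Let $M$ fit $H$ and have rank $\rho(H)$. Put $s=k-\rho(H)$ and let $b^1,\ldots,b^s\in\mathbb Z^k$ be a basis of the kernel of $M$. Set
\[C=\sum_{a,i}|b^a_i|,\qquad h=\lfloor\sqrt{\log n}\rfloor,\qquad Q=\lfloor (n/k)^{1/h}/(3C)\rfloor.\]
For $z_1,\ldots,z_s\in[Q]^h$, define $x=(x_1,\ldots,x_k)$ by $x_i=\sum_ab^a_iz_a$. This gives $Q^{hs}$ distinct tuples of points of the box $\Lambda=\{-CQ,\ldots,CQ\}^h$, each satisfying
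\begin{equation}\label{eq:kernel}
\sum_jM_{ij}x_j=0\qquad\text{for all } i\in[k].
\end{equation}
There are at most $(3hC^2Q^2)^{k^2}=e^{O(\sqrt{\log n})}$ possible Gram matrices $(\langle x_i,x_j\rangle)$, while $Q^h=ne^{-O(\sqrt{\log n})}$. So some matrix $(g_{ij})$ is the Gram matrix of at least $n^se^{-O(\sqrt{\log n})}$ of the tuples.

Let $V_i=\{(i,y):y\in\Lambda,\ \langle y,y\rangle=g_{ii}\}$, and define a graph on $V_1\cup\cdots\cup V_k$ by
\[(i,y)\sim(j,z)\iff ij\in E(H)\text{ and }\langle y,z\rangle\ne g_{ij}.\]
It maps homomorphically to $H$ and has at most $k(3CQ)^h\le n$ vertices.

If $x$ is one of our tuples with Gram matrix $(g_{ij})$, then $I_x=\{(i,x_i):i\in[k]\}$ is independent. To see that it is maximal, suppose $(i,y)\in V_i$ has no neighbor in $I_x$. Then $\langle y-x_i,x_j\rangle=0$ whenever $ij\in E(H)$. Taking the inner product of \eqref{eq:kernel} with $y-x_i$ gives $M_{ii}\langle y-x_i,x_i\rangle=0$. Hence $\langle y,x_i\rangle=\langle x_i,x_i\rangle=\langle y,y\rangle$, so $y=x_i$.

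It remains to reach exactly $n$ vertices. Since $\rho(H)<k$, the graph $H$ has an edge $ij$. Add the required number of new vertices, map them to $i$, and join each to all of $V_j$. The sets $I_x$ are still maximal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
A graph with a homomorphism to a $K_t$-free graph is $K_t$-free. So we may apply Lemma \ref{lem:transfer} to the graphs in Proposition \ref{prop:rank}(a), (c) and (d). For the first assertion, the error factor is absorbed by increasing $C_t$. (If $\rho(H)=k$, use the trivial bound $m_t(n,k)\ge1$.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We may assume $\eta<1$. If $H$ has no odd cycle of length at most $g$, then neither does a graph with a homomorphism to $H$. So Proposition \ref{prop:rank}(b) and Lemma \ref{lem:transfer} give $k_0\ge2$ and $n_0$ with the following property: for $k_0\le k'<2k_0$ and $n'\ge n_0$, some $n'$-vertex graph without such cycles has $\mis_{k'}\ge (n')^{(1-\eta)k'}$.

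Given $k\ge k_0$ and $n/k\ge n_0$, write $k=\sum k_a$ with $k_0\le k_a<2k_0$. There are at most $k/2$ terms, so we can also write $n=\sum n_a$ with every $n_a\ge n/k$. The disjoint union of the graphs for the pairs $(n_a,k_a)$ has $\mis_k\ge(n/k)^{(1-\eta)k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Here is the idea. Regard the maximal independent sets as words of length $k$, and suppose there are about $n^{k-d}$ of them. Then any set of many more than $d$ positions can be refilled in many ways. By maximality, a new vertex in position $i$ is adjacent to one of the old vertices. We find a position $i$ and many positions $j$ for which such adjacencies are plentiful, and for which most of them remain plentiful after conditioning on a little information. This lets us make one vertex adjacent to several entries of a single word. We then pass to its neighborhood and build a clique one vertex at a time. Each vertex that we fix costs some information, and the main work is to control this cost.

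\subsection{Setup}

Fix $t\ge3$ and positive integers $k\ge 2$ and $d$. Put
\[\ell=\lceil\log k\rceil,\qquad A=16t\cdot4^t,\qquad p=8A\ell,\qquad\lambda=2^{t+3}pd.\]
For $1\le r\le t-1$ let
\[h_r=\lambda^{1+\binom r2},\qquad\eps_r=4d/h_r,\qquad\gamma_r=(r+4)\eps_r,\]
and let $\gamma_t=0$. Note that $\eps_r\le1/4$.

\begin{thm}\label{thm:explicit}
If $k\ge2h_{t-1}$, then $m_t(n,k)=O(n^{k-d})$.
\end{thm}

The hypothesis holds for all $d\le c\,k^{a_t}/\log k$, with a suitable $c=c(t)>0$. In addition we always have $m_t(n,k)\le tn^{k-1}$, because the vertices that complete a given $(k-1)$-set to a maximal independent set form a clique. So Theorem \ref{thm:explicit} implies Theorem \ref{thm:upper}.

Suppose Theorem \ref{thm:explicit} fails. Then along an infinite sequence of values of $n$ there are $K_t$-free graphs $G$ on $n$ vertices with $\mis_k(G)/n^{k-d}\to\infty$. In a random partition $V(G)=V=V_1\cup\cdots\cup V_k$, a given $k$-set is a transversal with probability $k!/k^k$. So we may fix a partition and a family $\cM\sub V_1\times\cdots\times V_k$ of maximal independent sets with
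\begin{equation}\label{eq:M}
|\cM|/n^{k-d}\to\infty.
\end{equation}

From now on, families and their partitions are sequences indexed by an infinite set of values of $n$, and passing to a subfamily may include passing to a subsequence. Implied constants may depend on $t,k,d$. We call elements of $[k]$ \emph{positions}.

A family $\cA\sub\cM$ is \emph{large} if $|\cA|\ge n^{-o(1)}|\cM|$. A partition $\Pi$ of $\cA$ has \emph{cost $\gamma$} if it has at most $n^{\gamma+o(1)}$ classes. Costs add under common refinement. We write $\Pi(x)$ for the class containing $x$.

For $x\in\cM$ and $S\sub[k]$, the \emph{$S$-fiber} of $x$ is
\[\cM(x,S)=\{y\in\cM:y_j=x_j\text{ for all }j\notin S\}.\]
Say $S$ is \emph{$K$-loose at $x$} if
\begin{equation}\label{eq:loose}
|\cM(x,S\sm T)|\le K^{-|T|}|\cM(x,S)|\qquad\text{for all }T\sub S.
\end{equation}

The next lemma is where maximality enters the argument.

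\begin{lemma}\label{lem:branch}
Let $i\in S\sub[k]$ and $\Phi\sub S\sm\{i\}$, and let $\cC$ be a subset of an $S$-fiber $\cS$. Suppose that for each $x\in\cC$, the set $S$ is $K$-loose at $x$, and $x_i$ has at most $K/(2k)$ neighbors in $\cC[j]$ for every $j\in S\sm(\Phi\cup\{i\})$. Then
\[|\cC|\le2^t(n/K)^{|\Phi|}|\cS|/K.\]
\end{lemma}

\begin{proof}
Consider pairs $(T,\cE)$ such that $\Phi\sub T\sub S\sm\{i\}$, $\cE\sub\cC$, and the members of $\cE$ agree on $T$. The \emph{weight} of such a pair is $K^{|T|+1}|\cE|/|\cS|$. Let $w_r$ be the largest weight of a pair for which $\cE[i]$ contains no clique of size $r$. Thus $w_1=0$.

Let $r\ge2$, and suppose $(T,\cE)$ attains $w_r>0$. Fix $x\in\cE$. Since each $y\in\cE$ is maximal, either $y_i=x_i$ or $y_j\sim x_i$ for some $j$. In the latter case $j\in S\sm T$, since otherwise $y_j=x_j$.

The $y$'s with $y_i=x_i$ contribute at most $1$ to the weight, by \eqref{eq:loose}. Those with $y_i\sim x_i$ contribute at most $w_{r-1}$. Every other $y$ has $y_j=v$ for one of at most $K/2$ pairs $(j,v)$ with $j\in S\sm(T\cup\{i\})$. Each such pair contributes at most $w_r/K$, as we see by adding $j$ to $T$. Therefore
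\[w_r\le1+w_{r-1}+w_r/2,\]
and induction gives $w_r\le2^r-2$. Since $G$ is $K_t$-free, the lemma follows by taking $r=t$ and $T=\Phi$, and summing over the at most $n^{|\Phi|}$ values of $x_\Phi$.
\end{proof}

\subsection{Cleaning}

We pass to a convenient large family in two steps.

First discard every $x$ for which $|\cM(x,B)|<n^{|B|-d}$ for some $B\sub[k]$. This removes at most $2^kn^{k-d}$ members, which is $o(|\cM|)$ by \eqref{eq:M}. For each remaining $x$, each $r\le t-1$ and each $B\sub[k]$, choose $S=S_r(B)\sub B$ to maximize $|\cM(x,S)|n^{-(1-\eps_r)|S|}$. The maximum lies between $n^{\eps_r|B|-d}$ and $n^{\eps_r|S|}$. Hence
\begin{equation}\label{eq:core}
S_r(B)\text{ is $n^{1-\eps_r}$-loose at $x$,\quad and}\quad|B\sm S_r(B)|\le d/\eps_r=h_r/4.
\end{equation}
By the pigeonhole principle there is a large family $\cF_0$ on which the sets $S_r(B)$ depend on neither $x$ nor $n$.

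The second step needs two definitions. A family $\cC$ \emph{spans} a sequence $L$ of positions if there are pairwise adjacent vertices $v_j\in\cC[j]$, $j\in L$.

Now let $r\le t-1$, let $J$ be a set of $h_r$ positions, and let $i\in J$. The following terms are relative to $(J,i)$. For $j\in J\sm\{i\}$ and $B\sub J$, a partition $\Pi$ of a family $\cA$ \emph{cuts} $(j,B)$ if, for every $x\in\cA$,
\[\big|\{y_j: y\in\Pi(x)\cap\cM(x,B),\ y_j\sim x_i\}\big|\le n^{1-\eps_r}/(2k).\]
It \emph{kills} $j$ if it cuts $(j,B)$ for all but at most a $1/(8k)$ fraction of the sets $B\sub J$. Both properties are preserved by refining $\Pi$ and by restricting it to a subfamily. Put
\[\varphi_r(s)=\frac1{4\ell}\log\frac{h_r}{h_r-s}\qquad(s=0,1,\ldots,h_r-1),\]
so that $0\le\varphi_r(s)\le1/4$.

Consider the following statements about a family $\cA$.
\begin{enumerate}
\item[(I)] For a sequence $L$ of length $r\le t$: some partition of $\cA$ of cost $\gamma_r$ has no class that spans $L$.
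\item[(II)] For $r,J,i$ as above and $T\sub J\sm\{i\}$: some partition of $\cA$ of cost $\varphi_r(|T|)$ kills every $j\in T$.
\end{enumerate}
There are finitely many such statements, and each is inherited by subfamilies. Choose a large $\cF\sub\cF_0$ for which as many of them as possible hold. Then
\begin{equation}\label{eq:stable}
\text{any of these statements that holds for a large $\cA\sub\cF$ holds for $\cF$.}
\end{equation}

Call $L$ \emph{fragile} if (I) holds for $L$ and $\cF$, and \emph{robust} otherwise. Every sequence of length $1$ is robust. Every sequence of length $t$ is fragile, since $G$ is $K_t$-free. We will reach a contradiction by extending robust sequences one term at a time.

\subsection{Extending robust sequences}

Throughout this subsection, fix $1\le r\le t-1$ and a set $J$ of $h=h_r$ positions. Write $\eps=\eps_r$, $\varphi=\varphi_r$ and $K=n^{1-\eps}$.

For a uniformly random $B\sub J$, the expected size of $S_r(B)$ is at least $h/4$, by \eqref{eq:core}. So we can fix $i\in J$ that lies in $S_r(B)$ for at least a quarter of the sets $B\sub J$. Applying \eqref{eq:loose} with $T=\{i\}$ to each fiber of one such $S_r(B)$ gives
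\begin{equation}\label{eq:point}
|\{x\in\cF:x_i=u\}|\le|\cM|/K\qquad\text{for every }u\in V.
\end{equation}

We first find many positions that are collectively expensive to kill.

\begin{lemma}\label{lem:D}
There is a $D\sub J\sm\{i\}$ with $|D|\ge1/(2\eps)$ such that, for any $\gamma>0$, a partition of cost $\gamma$ of a large subfamily of $\cF$ kills fewer than $8\gamma\ell|D|$ positions of $D$.
\end{lemma}

\begin{proof}
Let $T_0$ be a maximal set for which $\cF$ satisfies (II); note that (II) holds for the empty set. Let $\Pi_0$ be a corresponding partition, and put $D=J\sm(T_0\cup\{i\})$.

Suppose a partition of cost $\gamma$ of a large subfamily kills a nonempty $T\sub D$. Its common refinement with $\Pi_0$ kills $T_0\cup T$ and has cost $\varphi(|T_0|)+\gamma$. By \eqref{eq:stable} and the maximality of $T_0$,
\[\gamma>\varphi(|T_0|+|T|)-\varphi(|T_0|)=\frac1{4\ell}\log\frac{|D|+1}{|D|+1-|T|}\ge\frac{|T|}{8\ell|D|}.\]

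It remains to bound $|D|$. For at least $7/8$ of the sets $B\sub J$, the partition $\Pi_0$ cuts $(j,B)$ for every $j\in T_0$. Choose such a $B$ with $i\in S:=S_r(B)$. Then Lemma \ref{lem:branch} applies, with $\Phi=D\cap S$, to the intersection of any class of $\Pi_0$ with any $S$-fiber. Summing over classes and fibers gives
\[|\cF|\le n^{1/4+o(1)}\cdot n^{\eps|D|}\cdot n^{\eps-1}|\cM|.\]
Since $\cF$ is large, $\eps(|D|+1)\ge3/4$. As $\eps\le1/4$, this gives $|D|\ge1/(2\eps)$.
\end{proof}

Fix this $D$, and set $q=A\ell\lceil\eps|D|\rceil$. Since $\eps|D|\le4d$, we have $q\le4A\ell d\le\lambda/6$. For $0\le a\le r$ the number $q_a=q/4^a$ is an integer, and
\begin{equation}\label{eq:qa}
q_a\ge64t\ell\lceil\eps|D|\rceil.
\end{equation}

The following lemma is the heart of the proof. It produces vertices in position $i$ that are adjacent to $r$ entries of a single member of $\cF$.

\begin{lemma}\label{lem:star}
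Let $\cT$ be a $q$-tree of depth $r$ in $D$, and let $\Pi$ be a partition of $\cF$ of cost $\eps$. For $y\in\cF$ and $L\in\cT$, put
\[U_L(y)=\{x_i:x\in\Pi(y),\ x_i\sim y_j\text{ for all }j\in L\}.\]
Then for some $L\in\cT$ there is a large family of $y$'s with $|U_L(y)|\ge n^{1-(r+3)\eps}$.
\end{lemma}

\begin{proof}
Suppose not. Then the family
\[\cA=\{y\in\cF:|U_L(y)|<n^{1-(r+3)\eps}\text{ for all }L\in\cT\}\]
is large. For $x\in\cA$, a sequence $\sigma$ of positions and $R\sub D$, let
\[\cW(x;\sigma,R)=\{y_\sigma:y\in\cA\cap\Pi(x),\ y_R=x_R,\ y_j\sim x_i\text{ for all }j\in\sigma\}.\]

\medskip\noindent
\textit{Claim.} For each $a=0,\ldots,r$ there are a sequence $\sigma$ of length $a$, a set $R\sub D$, a $q_a$-tree $\cT_a$ of depth $r-a$ in $R$, and a large $\cA_a\sub\cA$, such that $\sigma L\in\cT$ for all $L\in\cT_a$, and
\[|\cW(x;\sigma,R)|=\Omega(K^a)\qquad\text{uniformly for }x\in\cA_a.\]

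\medskip
For $a=0$, take $\sigma$ empty, $R=D$, $\cT_0=\cT$ and $\cA_0=\cA$. Now suppose the claim holds for some $a<r$.

Call $(j,B)$, with $B\sub J$, \emph{admissible} if $j$ is one of the $q_a$ first terms of $\cT_a$ and the tree $\cT_a^j$ contains a $q_{a+1}$-tree of the same depth in $R\sm B$. Fix a first term $j$, and let $B\sub J$ be uniformly random. Each proper initial segment of a member of $\cT_a^j$ has $q_a$ possible next terms. By Hoeffding's inequality and \eqref{eq:qa}, the probability that fewer than $q_a/4$ of them lie outside $B$ is at most $e^{-q_a/8}\le k^{-8t}$. There are at most $k^t$ initial segments. So
\begin{equation}\label{eq:adm}
(j,B)\text{ is admissible for all but at most a $1/(8k)$ fraction of the sets }B.
\end{equation}

Say $w\in\cW(x;\sigma,R)$ is \emph{poor for $x$} if, for every admissible $(j,B)$, there are at most $K/(2k)$ vertices $v$ with $(w,v)\in\cW(x;\sigma j,R\sm B)$. Let $\cA'$ be the set of $x\in\cA_a$ for which at least half of the members of $\cW(x;\sigma,R)$ are poor. We will show that $|\cA'|<|\cA_a|/2$ for all large $n$.

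If not, then $\cA'$ is large along a subsequence. For $x\in\cA'$, the poor tuples form an $\Omega(n^{-a\eps})$ fraction of $V^a$. By Lemma \ref{lem:cover} we can choose a poor $w(x)$ for each $x\in\cA'$ using only $n^{a\eps+o(1)}$ values. Partition $\cA'$ according to the pair $(\Pi(x),w(x))$. This partition $\Pi'$ has cost $(a+1)\eps$.

We check that $\Pi'$ cuts every admissible $(j,B)$. Let $x\in\cA'$ and $w=w(x)$, and suppose $x'\in\Pi'(x)\cap\cM(x,B)$ has $x'_j\sim x_i$. Since $w\in\cW(x';\sigma,R)$, there is a $y\in\cA\cap\Pi(x)$ with $y_\sigma=w$ and $y_R=x'_R$. As $j\in R$, this gives $y_j=x'_j$, and it also gives $y_{R\sm B}=x_{R\sm B}$. The entries of $w$ are adjacent to $x_i$, since $w\in\cW(x;\sigma,R)$. Hence
\[(w,x'_j)\in\cW(x;\sigma j,R\sm B).\]
Because $w$ is poor for $x$, there are at most $K/(2k)$ possible values of $x'_j$, as required.

By \eqref{eq:adm}, $\Pi'$ therefore kills all $q_a$ first terms of $\cT_a$. This contradicts Lemma \ref{lem:D}, since $q_a\ge8(a+1)\eps\ell|D|$ by \eqref{eq:qa}.

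So $\cA_a\sm\cA'$ is large. Each of its members $x$ has $\Omega(K^a)$ tuples that are not poor. There are boundedly many pairs $(j,B)$, so $|\cW(x;\sigma j,R\sm B)|=\Omega(K^{a+1})$ for some admissible pair. By the pigeonhole principle, the same pair works for all $x$ in a large family $\cA_{a+1}$. Replace $\sigma$ by $\sigma j$ and $R$ by $R\sm B$, and let $\cT_{a+1}$ be the tree given by admissibility. This proves the claim.

\medskip
Now take $a=r$, so that $\sigma\in\cT$. Some class $\cC$ of $\Pi$ contains at least $n^{-\eps-o(1)}|\cM|$ members $x$ of $\cA_r$. By \eqref{eq:point}, these have at least $n^{1-2\eps-o(1)}$ distinct entries $x_i$. So there are at least
\[n^{1-2\eps-o(1)}K^r=n^{r+1-(r+2)\eps-o(1)}\]
pairs $(u,w)$ such that $u\in\cC[i]$, $w=y_\sigma$ for some $y\in\cA\cap\cC$, and $u$ is adjacent to every entry of $w$. There are at most $n^r$ choices of $w$, so some $y\in\cA$ has $|U_\sigma(y)|\ge n^{1-(r+2)\eps-o(1)}$. This contradicts the definition of $\cA$.
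\end{proof}

Call a sequence $L$ of $r$ positions from $D$ \emph{bad} if $L$ is robust but $iL$ is fragile.

\begin{cor}\label{cor:bad}
No $q$-tree of depth $r$ in $D$ consists of bad sequences.
\end{cor}

\begin{proof}
Suppose $\cT$ is such a tree. For each $L\in\cT$ take a partition of $\cF$ showing that $iL$ is fragile, and let $\Pi$ be the common refinement of these partitions. Its cost is $q^r\gamma_{r+1}$. This is $0$ if $r=t-1$, and otherwise equals $(r+5)(q/\lambda)^r\eps\le\eps$.

Let $L$ and a large family of $y$'s be as in Lemma \ref{lem:star}. By Lemma \ref{lem:cover} we can choose $u(y)\in U_L(y)$ for these $y$ using only $n^{(r+3)\eps+o(1)}$ values. The partition according to $(\Pi(y),u(y))$ then has cost $(r+4)\eps=\gamma_r$. If one of its classes spanned $L$, then adding the common vertex $u(y)$ to the clique would show that a class of $\Pi$ spans $iL$. So no class spans $L$. By \eqref{eq:stable}, $L$ is fragile, which is a contradiction.
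\end{proof}

Passing to a random subset of $D$ lets us replace $q$ by $p$, which does not depend on $d$.

\begin{lemma}\label{lem:sample}
There is a $D'\sub D$ with $|D'|=h/(8d)$ such that no $p$-tree of depth $r$ in $D'$ consists of bad sequences.
\end{lemma}

\begin{proof}
Define \emph{heavy} sequences from $D$ by downward induction on length. A sequence of length $r$ is heavy if it is bad. A shorter sequence $\sigma$ is heavy if the set $E(\sigma)=\{j\in D:\sigma j\text{ is heavy}\}$ has at least $q$ elements. By Corollary \ref{cor:bad}, the empty sequence is not heavy.

Let $D'$ be a uniformly random subset of $D$ of size $h/(8d)=1/(2\eps)$. Since $\eps|D|\ge1/2$, we have $q|D'|/|D|\le A\ell=p/8$. So if $\sigma$ has length less than $r$ and is not heavy, then
\[\mathbb P\big(|E(\sigma)\cap D'|\ge p\big)\le\binom qp\Big(\frac{|D'|}{|D|}\Big)^p\le(e/8)^p<k^{-t}.\]
Thus some $D'$ has $|E(\sigma)\cap D'|<p$ for all such $\sigma$. In any $p$-tree in this $D'$, we can start from the empty sequence and add terms one at a time without reaching a heavy sequence. We end at a member of the tree that is not bad.
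\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $k_1=2^tp$ and $k_{r+1}=h_r+2^tp$ for $1\le r\le t-1$. Since $\lambda/(8d)=2^tp$, we have $h_r/(8d)\ge k_r$ for all $r\le t-1$. We show by induction on $r\le t$ that in every set of $k_r$ positions there is a $2^{t-r}p$-tree of depth $r$ consisting of robust sequences. This is clear for $r=1$.

Assume it for some $r\le t-1$, and let $J$ be any set of $h_r$ positions. Take $i$ and $D'$ as in the preceding subsection. Since $|D'|\ge k_r$, there is a $2^{t-r}p$-tree of robust sequences $L$ in $D'$. Color each $L$ according to whether $iL$ is robust. Lemma \ref{lem:tree} gives a monochromatic $2^{t-r-1}p$-tree. It contains a $p$-tree, so by Lemma \ref{lem:sample} its members have $iL$ robust.

In a set of $k_{r+1}$ positions we can do this $2^{t-r-1}p$ times, each time choosing $J$ to avoid the positions $i$ already found. Together the resulting sequences $iL$ form the required tree of depth $r+1$.

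Since $k\ge2h_{t-1}\ge k_t$, there is a robust sequence of length $t$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:F}]
Suppose $F$ has $t$ vertices and is not bipartite. An $F$-free graph is $K_t$-free, so Theorem \ref{thm:upper} gives the upper bound. A graph with no odd cycle of length at most $t$ is $F$-free, so Proposition \ref{prop:rank}(b) and Lemma \ref{lem:transfer} give the lower bound.

Now suppose $F$ is bipartite. If $\mis_k(G)>k!s^k$, then by the Erd\H os--Rado lemma some $s$ maximal independent sets of size $k$ form a sunflower. By maximality there is an edge between any two petals. So some set of at most $ks$ vertices induces at least $\binom s2$ edges. When $s$ is large in terms of $k$ and $F$, the K\H ov\'ari--S\'os--Tur\'an theorem gives a copy of $F$.
\end{proof}

\subsection{Tightness}\label{sec:tight}

Let
\[f_t(k)=k-\limsup_{n\to\infty}\frac{\log m_t(n,k)}{\log n},\]
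and let $\rho_t(k)$ be the minimum of $\rho(H)$ over $K_t$-free graphs on $k$ vertices. We have shown that $f_t(k)\le\rho_t(k)$, and that
\[c\sqrt k/\log k\le f_3(k)\le\rho_3(k)\le Ck^{3/4}.\]
Since $\rho(H)$ is at least the independence number of $H$, we have $\rho_3(k)\ge k^{1/2-o(1)}$ directly, and we know of no better exponent. So the exponent $a_3=1/2$ in Theorem \ref{thm:upper} cannot be raised without also improving this bound for matrices. In the other direction, any improvement of the construction in \cite{CPR} over $\mathbb Q$ would improve Theorem \ref{thm:lower}. We leave open whether $f_t(k)=\rho_t(k)k^{-o(1)}$.

\end{document}
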